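\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sph{\mathbb S}
\def\kk{\mathbf k}
\def\cA{\mathcal A}
\def\cU{\mathcal U}
\def\NH{\mathbb A}
\def\ord{\operatorname{ord}}
\def\vx{\operatorname{vx}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\rw}[1]{\langle #1\rangle_{RW}}

\title[All deformations of Robert-Wagner foam evaluation]{All deformations of Robert-Wagner foam evaluation and their link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all deformations of the Robert-Wagner evaluation of $GL(N)$ foams that preserve the relations on dots and the size of state spaces, for every $N$ and over any commutative ring. They are given by Euler characteristic terms whose weights satisfy the Goresky-Kottwitz-MacPherson conditions for the affine flag variety. Each deformation has free state spaces and gives a link homology theory, isomorphic to equivariant Khovanov-Rozansky homology. One example is the deformation of Khovanov and Kitchloo, who constructed its link homology for $N=2$. Another is a new evaluation, attached to any formal group law, in which theta-foams evaluate to generalized Schur functions such as Grothendieck polynomials.
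\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Foams and their evaluation}

Foams are the cobordisms between the planar graphs from which $GL(N)$ link homology is built. Fix $N\ge 2$. As in~\cite[Section 1.2]{KK}, a closed $GL(N)$ foam is a compact two-dimensional complex in $\R^3$ with oriented facets of thickness $1,\dots,N$. Facets of thickness $a,b,a+b$ meet along seams, and four seams meet at each vertex. A facet of thickness $a$ may carry dots, which are homogeneous symmetric polynomials in $a$ variables. Generic plane sections of foams are called webs, or MOY graphs.

A coloring $c$ assigns an $a$-element subset of $\{1,\dots,N\}$ to each facet of thickness $a$, so that at a seam the color of the thick facet is the disjoint union of the other two. Colorings of a web $\Gamma$ are defined likewise, and $n(\Gamma)$ denotes their number. The facets whose color contains $i$ form a closed surface $F_i(c)$. Those whose color contains exactly one of $i,j$ form a closed surface $F_{ij}(c)$. Robert and Wagner~\cite{RW} define
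\begin{equation}\label{eq:RW}
\rw{F}=\sum_c\rw{F,c},\qquad
\rw{F,c}=(-1)^{s(F,c)}\frac{P(F,c)}{\prod_{i<j}(x_i-x_j)^{\chi(F_{ij}(c))/2}}.
\end{equation}
Here $P(F,c)$ is the product of the dots, each evaluated on the variables in the color of its facet, and $s(F,c)$ is an explicit integer.

Any evaluation $\ev{\cdot}$ of closed foams gives state spaces. The module $\ev{\Gamma}$ is spanned by foams $X:\emptyset\to\Gamma$, modulo the kernel of the pairing $\ev{YX}$ with foams $Y:\Gamma\to\emptyset$. We use the following properties of (\ref{eq:RW}).

\begin{itemize}
\item[(R1)] $\rw{F,c}$ is equivariant under simultaneous permutations of colors and variables. It is homogeneous in the $x_i$, of a total degree $d(F)$ independent of $c$. The number $d(F)$ is half the usual degree of a foam and is additive under composition~\cite{RW}.
\item[(R2)] Let $\Sigma_1,\dots,\Sigma_m$ be the components of $F_{ij}(c)$. For $I\subset\{1,\dots,m\}$ let $c_I$ be obtained from $c$ by swapping $i$ and $j$ on the $\Sigma_k$ with $k\in I$ (Kempe moves). If $F$ has no dots, then
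\[\rw{F,c_I}=\rw{F,c}\prod_{k\in I}(-1)^{\chi(\Sigma_k)/2}\eta_k,\]
where $\eta_k$ is independent of $I$ and is a product of integer powers of the ratios $(x_i-x_l)/(x_j-x_l)$, $l\ne i,j$. See~\cite[Section 2]{RW} and the proof of~\cite[Theorem 2.3]{KK}.
\item[(R3)] $\rw{\Gamma}$ is a free $\Z[x_1,\dots,x_N]^{S_N}$-module of rank $n(\Gamma)$, and its graded rank is the MOY invariant of $\Gamma$. There are homogeneous linear combinations of foams $X_k:\emptyset\to\Gamma$ and $Y_k:\Gamma\to\emptyset$ such that the $X_k$ form a basis and $\rw{Y_kX_l}=\delta_{kl}$ \cite[Theorem 3.30, Remark 3.31]{RW}.
\end{itemize}

\subsection{Deformations of the evaluation}\label{sec:defs}

Let $\kk$ be a commutative ring and put
\[S=\kk[[x_1,\dots,x_N]],\qquad R=S^{S_N},\qquad U=1+(x_1,\dots,x_N)\subset S^\times .\]
Write $\ord$ for the lowest total degree in the $x_i$ that occurs in a series. Khovanov and Kitchloo~\cite{KK} choose a series $p(x,y)$ with constant term $1$, set $p_{ij}=p(x_i,x_j)$, and multiply $\rw{F,c}$ by
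\begin{equation}\label{eq:KK}
\prod_{i\ne j}p_{ij}^{\chi(F_i(c))/2}
\end{equation}
and by the sign $(-1)^{\sum_i\chi(F_i(c))/2}$, which is independent of $c$. They prove that the sum over colorings lies in $R$. For $N=2$ they prove that the state spaces are free and give a link homology theory~\cite[Theorem 5.1]{KK}. They ask whether the deformation amounts to a twisting of the usual theory, for $N=2$ and in general.

We describe all deformations at once, without assuming any formula for them. By a \emph{deformation} we mean an isotopy invariant $F\mapsto\ev{F}\in R$ of closed foams in $\R^3$ with the following three properties.

\begin{itemize}
\item[(D1)] \emph{Dots obey the usual relations.} The evaluation extends to an $R$-multilinear function of the decorations of facets, where a decoration $P$ of a facet of thickness $a$ is viewed as the element $P(x_1,\dots,x_a)$ of $S^{S_a\times S_{N-a}}$. A dot on the thick facet at a seam may be replaced by its expansion in the variables of the two thin facets.
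\item[(D2)] \emph{The leading term is unchanged:} $\ord(\ev{F}-\rw{F})>d(F)$, and $\ev{\emptyset}=1$.
\item[(D3)] \emph{State spaces do not grow:} $\ev{\Gamma}$ can be generated by $n(\Gamma)$ elements.
\end{itemize}

For $N=2$, condition (D1) amounts to the dot reduction and dot migration relations. The inequality in (D2) holds for any homogeneous evaluation that depends on parameters of negative degree and reduces to (\ref{eq:RW}) when they vanish. We assume no other skein relation, and no multiplicativity.

A coloring labels each region of the complement of a foam by a vector of winding numbers in $\Z^N$. Each stratum $\kappa$ (region, facet, seam or vertex) is then labelled by the set $c(\kappa)$ of labels of the regions around it. Our main results are as follows.

\begin{itemize}
\item The deformations are exactly the evaluations
\[\ev{F}_u=\sum_c\rw{F,c}\prod_\kappa u(c(\kappa))^{\chi(\kappa)},\]
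where the weight $u$ is $U$-valued, $S_N$-equivariant, and satisfies the divisibility conditions (\ref{eq:reg}) below (Theorems~\ref{thm:suff} and~\ref{thm:class}).
\item Every deformation has free state spaces and gives a link homology theory. Its complexes are isomorphic to the equivariant Khovanov-Rozansky complexes with scalars extended to $R$ (Theorem~\ref{thm:link}).
\end{itemize}

In particular, the theorem of Khovanov and Kitchloo holds for all $N$, and their question has a positive answer (Corollary~\ref{cor:KK}).

\subsection{Formal groups and Schur functions}

The motivation in~\cite{KK} was to replace $x-y$ by the difference $x[-1]y=(x-y)/p(x,y)$ for a formal group law. The authors point out a shortcoming of (\ref{eq:KK}): the $GL(N)$ theta-foam still evaluates to an ordinary Schur function times a constant. Weights that depend on the labels of regions remove it. Theorem~\ref{thm:fgl} gives a deformation whose denominators are all formal differences and whose theta-foams compute pushforwards from partial flag varieties in the corresponding cohomology theory. This evaluation sees how the components of a foam are nested. Over a domain, that is unavoidable unless $p$ is symmetric (Corollary~\ref{cor:split}).

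\subsection{Plan of the paper}

In Section~\ref{sec:weights} we construct the evaluations $\ev{\cdot}_u$ and their state spaces. Section~\ref{sec:acyclic} proves a vanishing theorem for the cochain complex formed by the weights. Section~\ref{sec:class} combines it with a Morse-theoretic argument to classify deformations. Formal groups are treated in Section~\ref{sec:formal}, and link homology in Section~\ref{sec:link}.

For $N=2$, twists of the Frobenius structure and related families of evaluations were studied by Khovanov~\cite{Kh}, Vogel~\cite{V}, Ehrig-Stroppel-Tubbenhauer~\cite{EST} and Khovanov-Robert~\cite{KR}. Qi, Robert, Sussan and Wagner~\cite{QRSW} compute Euler characteristics of colored surfaces from local pieces to obtain a Witt algebra action on $GL(N)$ foams. Weighting strata by their Euler characteristics is the Euler defect theory of Carqueville, Runkel and Schaumann~\cite{CRS}, and Section~\ref{sec:moves} is a foam analogue of the computation of cut-and-paste invariants of manifolds~\cite{KKNO}. Our integrality argument adapts those of~\cite{RW,KK}. The conditions (\ref{eq:reg}) are the small torus conditions of Goresky-Kottwitz-MacPherson~\cite{GKM} and Lam-Schilling-Shimozono~\cite{LSS}.

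\section{Euler weights for $GL(N)$ foams}\label{sec:weights}

Throughout, $\chi$ is the Euler characteristic with compact supports. We call the elements $x_i-x_j$, $i\neq j$, roots. Let $Q$ be obtained from $S$ by inverting all roots. For a root $\alpha$, let $S_\alpha$ be obtained by inverting all roots but $\pm\alpha$. A root is not a zero divisor in $S$, nor modulo a non-proportional root. Hence $\alpha^rS_\alpha\cap S=\alpha^rS$ and $\bigcap_\alpha S_\alpha=S$, and an element of $S$ divisible by powers of non-proportional roots is divisible by their product.

\subsection{Labelled regions}

For $A\subset\{1,\dots,N\}$ let $e_A\in\Z^N$ be the sum of the basis vectors $e_i$, $i\in A$. The hyperplanes $\xi_i\in\Z$ and $\xi_i-\xi_j\in\Z$ cut out a triangulation $\Delta$ of $\R^N$ with vertex set $\Z^N$. Two vertices are adjacent when they differ by $\pm e_A$ with $A\ne\emptyset$, and any set of pairwise adjacent vertices spans a simplex. The coordinatewise order is a total order on the vertices of a simplex. We use it to orient the simplex, and denote the smallest and largest vertex by $\lambda^-$ and $\lambda^+$.

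View a colored foam $(F,c)$ in $\Sph^3=\R^3\cup\infty$. Label the unbounded region by $0$, and add $e_A$ on crossing a facet of color $A$ in the direction of its positive normal. This is consistent, since each $F_i(c)$ is a closed oriented surface. The regions around a stratum $\kappa$ of codimension $\ell$ are labelled by the vertices of an $\ell$-simplex $c(\kappa)$ of $\Delta$. The tetrahedron dual to a vertex of $F$ thus has ordered vertices. Comparing its orientation with that of $\Sph^3$ gives the vertex a sign, independent of $c$.

More generally, a \emph{labelled foam} is a complex with the local models of a foam, whose regions are labelled by vertices of $\Delta$ so that the two sides of each facet carry adjacent labels. Colored closed foams without dots are the same as labelled foams in $\Sph^3$ in which $\infty$ has label $0$.

\subsection{Regular functions}

The affine Weyl group $W$ is generated by the transpositions $s_{ij}$ of coordinates and the translations $\tau_{ij}$ by $e_i-e_j$. It acts on $\Delta$, preserving the order of vertices. When a pair $i\ne j$ is fixed we write
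\[s=s_{ij},\qquad \tau=\tau_{ij},\qquad\alpha=x_i-x_j.\]
Functions on a $W$-set are extended linearly to formal sums of its elements.

\begin{definition}
An $S$-valued function $f$ on a $W$-set is \emph{regular} if
\begin{equation}\label{eq:reg}
f\big((1-\tau)^r\sigma\big)\in\alpha^rS,\qquad
f\big((1-\tau)^r(1-s)\sigma\big)\in\alpha^{r+1}S
\end{equation}
for all $i\ne j$, all $r\ge0$ and all $\sigma$. We denote by $\cU^\ell$ the set of regular $S_N$-equivariant functions from the $\ell$-simplices of $\Delta$ to $U$.
\end{definition}

Given the first condition, one may replace $s$ in the second by any reflection $\tau^ns$, because $s-\tau^ns$ is a multiple of $1-\tau$.

For $B=S$ or $S_\alpha$, let $\cA_m(B)$ be the set of $B$-valued functions $g$ on subsets of $\{1,\dots,m\}$ such that
\[\sum_{I\subset J}(-1)^{|I|}g(I)\in\alpha^{|J|}B\qquad\text{for all }J.\]
Let $\epsilon_k(I)$ be $\alpha$ if $k\in I$, and $0$ otherwise. By M\"obius inversion, the products $\prod_{k\in J}\epsilon_k$ form a basis of $\cA_m(B)$. Since $\epsilon_k^2=\alpha\epsilon_k$, it is a ring. The ring $\cA_m(S)$ is closed in the power series topology, so it contains the inverses of its $U$-valued elements.

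By a \emph{cube} we mean a family
\[\sigma_I=\tau^{\sum_{k\in I}n_k}\,s^{\theta(I)}\sigma,\qquad I\subset\{1,\dots,m\},\]
where $n_k\in\Z$, and $\theta$ is either zero or the indicator of the condition $k_0\in I$ for one index $k_0$.

\begin{lemma}\label{lem:cubes}
\begin{enumerate}
\item A function $f$ is regular if and only if $I\mapsto f(\sigma_I)$ lies in $\cA_m(S)$ for every pair $i\neq j$ and every cube. In particular, $\cU^\ell$ is a group.
\item For a stratum $\kappa$ of a closed foam and the colorings $c_I$ of \textup{(R2)}, the simplices $c_I(\kappa)$ form a cube.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The expressions in (\ref{eq:reg}) are alternating sums over cubes. Conversely, the alternating sum of the $\sigma_I$ over $I\subset J$ is obtained from $\sigma$ by applying $|J|$ factors $1-\tau^{n_k}$, the rightmost one possibly replaced by $1-\tau^{n_{k_0}}s$. The product of these factors is an integer multiple of $(1-\tau)^{|J|-1}(1-s)$ plus an element of $(1-\tau)^{|J|}\Z[W]$.

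(2) The difference $\lambda_i-\lambda_j$ of the coordinates of the label is locally constant off $F_{ij}(c)$. It therefore jumps by a constant $a_k=\pm1$ on entering the bounded side of $\Sigma_k$. The Kempe move along $\Sigma_k$ subtracts $a_k(e_i-e_j)$ from all labels on that side and fixes the others, regardless of the other moves. If $\kappa\not\subset\Sigma_k$, this translates $c(\kappa)$ by a power of $\tau$. If $\kappa\subset\Sigma_k$, which happens for at most one $k$, it applies the reflection $\tau^ns$ that fixes the labels on the outer side.
\end{proof}

\begin{lemma}\label{lem:taut}
Let $f\in R[[y]]$ and $g\in R[[y,y']]$ have constant term $1$ as series in $y,y'$ and the $x_k$. Then $\prod_kf(x_k)^{\lambda^\pm_k}$ and $\prod_{k,l}g(x_k,x_l)^{\lambda^-_k\lambda^+_l}$ belong to $\cU^\ell$ for every $\ell$.
\end{lemma}

\begin{proof}
Equivariance is clear. On a cube, $\lambda^\pm(\sigma_I)=\lambda^\pm(\sigma)+\sum_{k\in I}a_k^\pm(e_i-e_j)$ with $a_k^\pm\in\Z$. So the formal sum $\sum_l\lambda_l^\pm(\sigma_I)[x_l]$ equals
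\[\sum_l\lambda_l^\pm(\sigma)[x_l]+\sum_ka_k^\pm\big([x_j+\epsilon_k(I)]-[x_j]\big).\]
On the cube our functions are therefore products of integer powers of values of $f$ or $g$ at the elements $x_l$ and $x_j+\epsilon_k$ of $\cA_m(S)$. Hence they lie in $\cA_m(S)$.
\end{proof}

\subsection{Integrality and state spaces}

\begin{prop}\label{prop:int}
Let $F$ be a closed foam, and let $g$ be a finite product of functions $c\mapsto f(c(\kappa))$, where $\kappa$ is a stratum of codimension $\ell$ and $f\in\cU^\ell$. Then $\sum_cg(c)\rw{F,c}\in R$.
\end{prop}

\begin{proof}
The sum is symmetric by (R1). It suffices to show that its part over one Kempe class $\{c_I\}$ lies in $S_\alpha$. The functions $g(c_I)$, $P(F,c_I)$ and $\prod_{k\in I}\eta_k$ of $I$ belong to $\cA_m(S_\alpha)$: the first by Lemma~\ref{lem:cubes}, the second as a polynomial in the $\epsilon_k$, and the third because $\eta_k\equiv1$ modulo $\alpha$. By (R2), this part is an $S_\alpha$-linear combination of sums
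\[\sum_I\ \prod_{k\in J}\epsilon_k(I)\prod_{k\in I}(-1)^{\chi(\Sigma_k)/2}\prod_{k=1}^m\alpha^{-\chi(\Sigma_k)/2}.\]
Such a sum is a product over $k$. The factor is $\pm\alpha^{1-\chi(\Sigma_k)/2}$ for $k\in J$, and $(1+(-1)^{\chi(\Sigma_k)/2})\alpha^{-\chi(\Sigma_k)/2}$ otherwise. Both lie in $S$, since $\chi(\Sigma_k)\le2$.
\end{proof}

An \emph{Euler weight} $u$ consists of functions $u_\ell\in\cU^\ell$ for $\ell=0,1,2$ and $u_3^+,u_3^-\in\cU^3$. Put
\begin{equation}\label{eq:wu}
w_u(F,c)=\prod_\kappa u(c(\kappa))^{\chi(\kappa)},\qquad
\ev{F}_u=\sum_cw_u(F,c)\rw{F,c}.
\end{equation}
The product runs over the open strata in $\Sph^3$. We use $u_\ell$ in codimension $\ell$, and $u_3^\pm$ at a vertex of sign $\pm$. For a foam between two webs, define $w_u$ by the same product over the strata of $\Sph^2\times(0,1]$. This agrees with (\ref{eq:wu}) for closed foams and is multiplicative under composition. Any part of the foam that is a product with $(0,1]$ contributes $1$.

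Let $M(\Gamma)=R\otimes\rw{\Gamma}$, and let $Z(F)$ be the map of these modules induced by a foam $F$ in the undeformed theory. The indicator function of a coloring $c$ of $F$ is
\begin{equation}\label{eq:ind}
c'\longmapsto\prod_{\text{facets }f}\ \prod_{l\notin c(f)}\frac{\prod_{k\in c'(f)}(x_k-x_l)}{\prod_{k\in c(f)}(x_k-x_l)}.
\end{equation}
It is a $Q$-linear combination of decorations, homogeneous of degree $0$. Decorating $F$ by it gives a map $Z(F,c)$ between the modules $Q\otimes_RM(\Gamma)$. We have $Z(F)=\sum_cZ(F,c)$. These maps compose by gluing colorings, and a composition is zero when the colorings do not match. Thus
\[Z_u(F)=\sum_cw_u(F,c)Z(F,c)\]
is a functor, equal to $\ev{F}_u$ on closed foams.

\begin{theorem}\label{thm:suff}
For every Euler weight $u$, the evaluation $\ev{\cdot}_u$ is a deformation. The assignment $X\mapsto Z_u(X)$ is an isomorphism from its state space $\ev{\Gamma}_u$ onto the free module $M(\Gamma)$, under which a foam $F$ acts by $Z_u(F)$.
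\end{theorem}

\begin{proof}
The values lie in $R$ by Proposition~\ref{prop:int}. Property (D1) holds for each coloring separately, and (D2) holds because $w_u(F,c)\in U$ and $\chi(\Sph^3)=0$.

By the same proposition, the matrix entries of $Z_u(F)$ in the bases of (R3) lie in $R$. So $Z_u(F)$ preserves the modules $M(\Gamma)$. The entries of the matrices $\big(Z(Y_k)Z_u(X_l)\big)$ and $\big(Z_u(Y_k)Z(X_l)\big)$ differ from $\delta_{kl}$ by terms of order greater than $d(X_l)-d(X_k)$. Their determinants therefore lie in $U\cap R$. Consequently, the $Z_u(X_l)$ form a basis of $M(\Gamma)$, and the $Z_u(Y_k)$ form a basis of its dual. Since $\ev{YX}_u=Z_u(Y)Z_u(X)$, the remaining claims follow.
\end{proof}

\section{Regular cochains and divided difference operators}\label{sec:acyclic}

The face maps of $\Delta$ commute with $W$, so the simplicial coboundary $\delta$ makes $\cU^\bullet$ a cochain complex, written multiplicatively. We compute its cohomology using the nilHecke ring of Kostant and Kumar~\cite{KoKu}.

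The group $W$ is a reflection group with strict fundamental domain
\[K=\{\xi_1\ge\dots\ge\xi_N\ge\xi_1-1\}.\]
This is a subcomplex of $\Delta$, and is the product of an $(N-1)$-simplex and a line. Let $s_1,\dots,s_N$ be the reflections in its walls, with roots $\alpha_k=x_k-x_{k+1}$ (indices modulo $N$). Let $W$ act on $Q$ through $S_N$, and put $A_k=\alpha_k^{-1}(1-s_k)\in Q\rtimes W$. These elements square to zero and satisfy the braid relations, so reduced words define elements $A_v$ for $v\in W$.

By the Leibniz rule, $\NH=\bigoplus_vSA_v$ is a ring containing $S$ and $W$. Expanding the product gives
\begin{equation}\label{eq:tri}
A_v=\pm\Pi_v^{-1}v+(\text{a combination of shorter elements}),
\end{equation}
where $\Pi_v$ has one factor $x_i-x_j$ for each hyperplane $\xi_i-\xi_j\in\Z$ separating $K$ from $vK$. Extend functions on $W$ to left $Q$-linear functions on $Q\rtimes W$. The next lemma is a version of results in~\cite{GKM,LSS}; we prove it for our coefficients.

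\begin{lemma}\label{lem:gkm}
A function $f:W\to S$ is regular for the left action of $W$ if and only if $f(\NH)\subset S$.
\end{lemma}

\begin{proof}
For every reflection $r=\tau^ns$, the element $\alpha^{-1}(1-r)$ is conjugate under $W$ to some $\pm A_k$, so it lies in $\NH$. Hence so does $\alpha^{-1}(1-\tau)=\alpha^{-1}(s-\tau s)s$. Since $\tau$ commutes with $Q$, the elements $\alpha^{-n}(1-\tau)^nv$ and $\alpha^{-n-1}(1-\tau)^n(1-s)v$ lie in $\NH$. Thus $f(\NH)\subset S$ implies regularity.

Conversely, let $f$ be regular. We show that $f(A_v)\in S$ by induction on the length of $v$. The functions dual to the basis $\{A_v\}$ are regular by the first part. Subtracting a combination of them, we may assume that $f$ vanishes on all elements shorter than $v$. By (\ref{eq:tri}), it remains to show that $\alpha^d$ divides $f(v)$ when $d\ge1$ hyperplanes $\xi_i-\xi_j\in\Z$ separate $K$ from $vK$.

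Number the strips between the hyperplanes of this family consecutively, with $K$ in strip $0$ and $vK$ in strip $d$. The group $\langle s,\tau\rangle$ permutes the strips simply transitively. Let $v_k\in\langle s,\tau\rangle v$ send $K$ into strip $k$. If $|k|<|k'|$ and $k-k'$ is odd, then $v_k$ is obtained from $v_{k'}$ by reflection in a hyperplane separating $K$ from $v_{k'}K$, and so is shorter. It follows that all $v_k$ with $|k|<d$ are shorter than $v$.

Swap $i$ and $j$ if necessary so that $\tau v_k=v_{k-2}$, and let $r$ be the reflection with $rv=v_{d-1}$. Then $(1-\tau)^{d-1}(1-r)v$ is $v$ plus a combination of the $v_k$ with $|k|<d$. Regularity gives $f(v)\in\alpha^dS$.
\end{proof}

\begin{theorem}\label{thm:acyclic}
$H^\ell(\cU^\bullet)=1$ for all $\ell>0$.
\end{theorem}

\begin{proof}
First consider the additive complex of all regular $S$-valued cochains. We split it according to descent sets, as in~\cite{D}. A cochain $f$ is the same as a family of functions $f_\sigma(v)=f(v\sigma)$ on $W$, indexed by simplices $\sigma\subset K$, with $f_\sigma$ right invariant under the reflections $s_k$ in the walls containing $\sigma$. Right invariance under $s_k$ means vanishing on $(Q\rtimes W)A_k$, that is, on all $A_v$ with $vs_k<v$.

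Let $K_v$ be the union of the walls of those $s_k$ for which $vs_k<v$. By Lemma~\ref{lem:gkm}, the values $f_\sigma(A_v)$ identify our complex with
\[\prod_{v\in W}C^\bullet(K,K_v;S).\]
For $v=1$ the set $K_v$ is empty. For $v\ne1$ it is the union of some but not all of the walls, since $W$ is infinite, and so is contractible. Hence the complex is exact in positive degrees.

The group $S_N$ acts on cochains by $(\pi f)(\sigma)=\pi(f(\pi^{-1}\sigma))$. For $k<N$ and $a\in\NH$ we have $s_ka=a-\alpha_kA_ka$, so $f_\sigma(a)-s_k(f_\sigma(s_ka))$ is divisible by $\alpha_k$. By the lemma, the divided differences $\partial_kf=(f-s_kf)/\alpha_k$ preserve regular cochains. If $\partial_{w_0}$ is the divided difference of the longest permutation, then
\[f\longmapsto\partial_{w_0}(x_1^{N-1}x_2^{N-2}\cdots x_{N-1}f)\]
is a projection onto the equivariant regular cochains that commutes with $\delta$. So these too form a complex exact in positive degrees.

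Now let $f\in\cU^\ell$ be a cocycle with $\ord(f-1)\ge n\geq 1$. Its component of degree $n$ is an additive regular equivariant cocycle. It equals $\delta g$ for a regular equivariant $g$, which we may take homogeneous of degree $n$. Then $1+g\in\cU^{\ell-1}$, and $f/\delta(1+g)-1$ has order greater than $n$. Iterating gives a convergent product in $\cU^{\ell-1}$ whose coboundary is $f$.
\end{proof}

\section{Classification of deformations}\label{sec:class}

\subsection{From a deformation to a character}

\begin{lemma}\label{lem:contract}
Let $L\subset\Z^N$ be finite and $\lambda_0\in L$. Then $L$ can be reduced to $\{\lambda_0\}$ by steps of the following kind: replace $\lambda\ne\lambda_0$ by an adjacent vertex $\mu$, where every element of the current set adjacent to $\lambda$ is adjacent or equal to $\mu$. Consequently, every colored web bounds a colored foam.
\end{lemma}

\begin{proof}
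Suppose $L\ne\{\lambda_0\}$. Up to the symmetry $\xi\mapsto-\xi$, the maximum of some coordinate $\xi_i$ on $L$ exceeds its value at $\lambda_0$. Let $\lambda$ be minimal among the elements attaining this maximum, and put $\mu=\lambda-e_i$. If $\lambda+e_A\in L$, then $i\notin A$. If $\lambda-e_A\in L$ and $A\neq\emptyset$, then $i\in A$. In both cases this element is adjacent or equal to $\mu$. The step decreases the sum of the $\ell^1$-distances to $\lambda_0$, so the process terminates.

Apply this to the labels of a colored web, with $\lambda_0=0$, erasing edges between equal labels after each step. Stacking the products of the resulting webs with intervals gives a labelled foam from the given web to the empty one.
\end{proof}

Each element of $Q$ expands uniquely as a series of homogeneous rational functions whose denominators are products of roots. Let $\widehat U$ be the group of all series of this kind of the form $1+(\text{terms of positive degree})$. Then $\widehat U\cap S=U$.

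\begin{prop}\label{prop:w}
For every deformation there are unique elements $w(F,c)\in Q$, independent of the dots on $F$, such that $\ev{F}=\sum_cw(F,c)\rw{F,c}$. They are isotopy invariant and $S_N$-equivariant, and lie in $\widehat U$. If $X,X'$ are colored foams from $\emptyset$ to a colored web and $Y,Y'$ go back to $\emptyset$, then
\begin{equation}\label{eq:exchange}
w(YX)\,w(Y'X')=w(YX')\,w(Y'X).
\end{equation}
\end{prop}

\begin{proof}
The ring $Q\otimes_RS^{S_a\times S_{N-a}}$ is the ring of $Q$-valued functions on $a$-element subsets. The tensor product of these rings over all facets is the ring of functions on all assignments of subsets to facets. The seam relations in (D1) vanish on colorings. Suppose an assignment gives subsets $A,B$ to the thin facets and $C\ne A\sqcup B$ to the thick facet at a seam. For $l\in C\setminus(A\cup B)$, the relation for the dot $\prod_{k\in C}(x_k-x_l)$ takes an invertible value on this assignment. So the quotient by the seam relations is the ring of functions on colorings.

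By (D1), the evaluation is a $Q$-linear functional on this quotient. This gives existence and uniqueness of $w$, hence also its invariance and equivariance. Applying (D2) to the decoration (\ref{eq:ind}) gives $\ord(w(F,c)-1)>0$.

By (D3), all minors of size $n(\Gamma)+1$ of the pairing $\ev{YX}$ vanish. This remains true for $Q$-linear combinations of foams, in particular for foams decorated by (\ref{eq:ind}). On these the pairing is block diagonal, with one block for each coloring of $\Gamma$. Every block is nonempty by Lemma~\ref{lem:contract}, and its entries $w(YX,c)\rw{YX,c}$ are not zero divisors. Hence all $2\times2$ minors of each block vanish. The same holds for the undeformed evaluation, by (R3). Dividing one identity by the other gives (\ref{eq:exchange}).
\end{proof}

A \emph{move} $X\to X'$ replaces a labelled foam in a ball by another with the same boundary. A \emph{character} is an isotopy invariant $w$ of labelled foams in $\Sph^3$, with values in an abelian group, such that
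\begin{itemize}
\item $w=1$ on the empty foam with any label, and
\item each move multiplies $w$ by a \emph{ratio} that depends only on $X$ and $X'$.
\end{itemize}
For example, formula (\ref{eq:wu}) defines a character $w_u$. We call a small ball-shaped region inserted into a facet a \emph{blister}, and one inserted into a seam a \emph{bead}.

\begin{lemma}\label{lem:char}
The function $w$ of a deformation extends to a character with values in $\widehat U$.
\end{lemma}

\begin{proof}
Let $X\to X'$ be a move in a ball $B$. Let $Y$ be a labelled foam outside $B$ that completes $X$ and $X'$ and gives $\infty$ the label $0$. We claim that $w(X'\cup Y)/w(X\cup Y)$ is independent of $Y$.

Fix a point of $\partial B$ off the foam. A generic arc outside $B$ from this point to $\infty$ reads off an edge path $\gamma$ in $\Delta$. Every edge path with the right endpoints occurs: take the mirror image of $X$, insert nested spheres in the region of the chosen point, and place $\infty$ inside them. The union of $B$ and a thin tube along the arc is a ball with $\infty$ on its boundary, and can be moved to a half-space. Its content is determined by $\gamma$ together with $X$ or $X'$. By (\ref{eq:exchange}), our quotient depends only on $\gamma$.

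Suppose $\gamma'$ is obtained from $\gamma$ by inserting a backtrack, or by replacing one side of a triangle by the other two. Adding a small sphere or a blister next to the arc gives a completion in which both paths can be read. Since $\Delta$ is simply connected, the claim follows. So every move has a well-defined ratio.

For a labelled foam $F$ in $\Sph^3$ and a point $q\notin F$, let $w(F,q)$ be the ratio of the move from the empty foam to $F$ in the complement of a small ball around $q$. This is the original $w(F)$ when $q=\infty$ has label $0$, and moves away from $q$ multiply it by their ratios. It remains to show that it is unchanged when $q$ crosses a facet. A move outside a small ball around a point of that facet reduces us to the case where $F$ is a sphere separating labels $\lambda$ and $\mu$.

Let $r_m$ be the ratio of attaching an $m$-handle to the $\mu$-region inside the $\lambda$-region. Handles of consecutive indices can cancel, so $r_0r_1=r_1r_2=r_2r_3=1$. The two values of $w(F,q)$ are $r_0$ and $r_3^{-1}$, and these are equal.
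\end{proof}

\subsection{Local moves}\label{sec:moves}

Let $\sigma$ be an $\ell$-simplex of $\Delta$ with $1\le\ell\le4$. Write $\Sph^3$ as the join of $\Sph^{3-\ell}$ with the boundary of an $\ell$-simplex. The $\ell+1$ top faces of this boundary divide $\Sph^3$ into balls. Labelling them by the vertices of $\sigma$ gives a foam $T_\sigma$. For $\ell=1,2,3$ it is a sphere, a theta-foam, and a theta-foam with a bead, and it is isotopic to its mirror image.

For a labelled foam $F$, let $\vx(F)\in C_3(\Delta;\Z)$ be the signed sum of the labels of its vertices. When $\ell=4$, we choose between the two mirror images so that $\vx(T_\sigma)=\partial\sigma$, and call the other one $T_{-\sigma}$.

A character $w$ defines cochains $t_\ell(\sigma)=w(T_\sigma)$. Numbering the vertices of a simplex in increasing order, we also put $b(012)=t_2(012)/t_1(02)$.

\begin{prop}\label{prop:moves}
For a character with values in any abelian group:
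\begin{enumerate}
\item $b^2=\delta t_1$ and $\delta b=1$;
\item if $t_1=t_2=t_3=1$, then $\delta t_4=1$;
\item if $t_1=t_2=t_3=t_4=1$, then $w=1$.
\end{enumerate}
\end{prop}

\begin{proof}
We decompose a step $\lambda\to\mu$ of Lemma~\ref{lem:contract}, applied to the labels of a foam, into local moves. The closure $E$ of the union of the $\lambda$-regions is a manifold with corners. Choose a generic function $h\ge0$ on $E$ that vanishes exactly on the faces bordering $\mu$-regions and is a collar coordinate near them. Relabel $\{h\le t\}$ by $\mu$ and let $t$ grow. We call this \emph{repainting}.

The foam changes by an isotopy except at the critical points of $h$ on the strata of $E$, corners included. Near a critical point on a stratum of codimension $k$ there are coordinates in which
\[E=\{y_1,\dots,y_k\ge0\},\qquad h=\mathrm{const}\pm y_1\pm\dots\pm y_k\pm z_1^2\pm\dots\pm z_{3-k}^2 .\]
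The index is the number of negative squares. Let $\nu_l$ be the label across the face $y_l=0$. Replacing $h$ by $-h$ and swapping $\lambda$ with $\mu$ reverses the move. We compute each ratio by closing up both sides of the move with the mirror image of one of them.

\emph{Case $k=0$.} These are handle attachments. As in Lemma~\ref{lem:char}, their ratios are $t_1(\lambda\mu)^{\pm1}$.

\emph{Case $k=1$.} Write $\nu=\nu_1$, and let $r_m^\pm$ be the ratio for index $m$ and sign $\pm y_1$. Cancellation of critical points on the face gives $r_0^\pm r_1^\pm=r_1^\pm r_2^\pm=1$. In index $0$ with sign $+$, a blister is born; after closing up, a sphere becomes a theta-foam. With sign $-$, two parallel disks merge along a smaller disk; two concentric spheres become a theta-foam. Index $2$ is obtained by reversal. Hence
\[r_0^+=\frac{t_2(\lambda\mu\nu)}{t_1(\lambda\nu)},\qquad
r_0^-=\frac{t_2(\lambda\mu\nu)}{t_1(\lambda\nu)\,t_1(\lambda\mu)},\qquad
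r_2^+=\frac{t_1(\mu\nu)\,t_1(\lambda\mu)}{t_2(\lambda\mu\nu)}.\]
The equality $r_0^+=r_2^+$ reads $t_2(\lambda\mu\nu)^2=t_1(\lambda\mu)t_1(\lambda\nu)t_1(\mu\nu)$, which is $b^2=\delta t_1$.

\emph{Case $k=2$.} By reversal it suffices to treat index $0$, where two vertices are born. For signs $(+,+)$ a bead appears, and the ratio is $t_3(\lambda\mu\nu_1\nu_2)/t_2(\lambda\nu_1\nu_2)$. For signs $(-,-)$ a triangular prism labelled $\lambda$ is pinched in two. Close up with the mirror image of the final foam. Then a theta-foam with one bead becomes a theta-foam with two beads, so the ratio is $t_3(\lambda\mu\nu_1\nu_2)/t_2(\mu\nu_1\nu_2)$.

For mixed signs, let $H,H'$ be the two trees in a disk with four given boundary points. Let $V:H\to H'$ be the foam with one vertex, and $\bar V:H'\to H$ its mirror image. The move is $\mathrm{id}_H\to\bar VV$. Denote the four labels in cyclic order by $0,1,2,3$, with the middle edge of $H$ separating $0$ from $2$. After closing up, a sphere with two blisters becomes $T_{0123}$. So the ratio is
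\[\frac{t_3(0123)\,t_1(02)}{t_2(012)\,t_2(023)}.\]
The moves $\mathrm{id}_H\to\bar VV$ and $\mathrm{id}_{H'}\to V\bar V$ both turn $V$ into $V\bar VV$, so they have equal ratios. Therefore
\[t_2(012)\,t_2(023)/t_1(02)=t_2(013)\,t_2(123)/t_1(13).\]
When the four labels are in increasing order, this is $\delta b=1$, which proves (1).

From now on let $t_1=t_2=t_3=1$. Then all moves with $k\le2$ have ratio $1$.

\emph{Case $k=3$.} The five labels span a $4$-simplex $\pi$. If $m$ of the signs are negative, the move $X\to X'$ replaces $m+1$ vertices by $4-m$ vertices. It is dual to a Pachner move, and $X'\cup\bar X=T_{\varepsilon\pi}$ for a sign $\varepsilon$. In particular, it adds $\varepsilon\partial\pi$ to $\vx$. One of $X,X'$ has at most two vertices. Its double is a theta-foam with one or two beads, on which $w=1$. So the ratio is $w(T_{\varepsilon\pi})$ if $m\le1$, and $w(T_{-\varepsilon\pi})^{-1}$ if $m\ge2$.

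Repaint the region $\lambda$ of $T_{\pi\setminus\mu}$ with $\mu$, using a function that has local minima at both corners. The result is $T_{\pi\setminus\lambda}$. Both foams have $w=1$ and $\vx=0$. The two corner moves thus have opposite signs $\varepsilon$, and $w(T_\pi)w(T_{-\pi})=1$. It follows that every corner move has ratio $t_4(\pi)^\varepsilon$. By Lemma~\ref{lem:contract}, any labelled foam can be repainted until it is empty, and (3) follows.

Finally, let $\rho$ be a $5$-simplex containing vertices $\lambda,\mu$, and put $\pi=\rho\setminus\mu$. Repainting the region $\lambda$ of $T_\pi$ gives $T_{\pi'}$ with $\pi'=\pm(\rho\setminus\lambda)$. The four corners of this region contribute a signed sum $C$ of the other four faces of $\rho$, with
\[\partial\pi'=\partial\pi+\partial C,\qquad t_4(\pi')=t_4(\pi)\,t_4(C).\]
The cycle $\pi'-\pi-C$ must be $\pm\partial\rho$. Hence $t_4(\partial\rho)=1$, which proves (2).
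\end{proof}

\subsection{Recovering the weight}

\begin{lemma}\label{lem:treg}
For the character of a deformation, $t_\ell\in\cU^\ell$ for $1\le\ell\le4$.
\end{lemma}

\begin{proof}
First let $F$ be a closed foam without dots for which all surfaces $F_{ij}(c)$ are unions of spheres. We claim that $w(F,c)\in U$, and that $I\mapsto w(F,c_I)$ lies in $\cA_m(S)$ for each Kempe class. The function
\[c'\longmapsto\prod_{\text{facets }f}\Big(\prod_{l\notin c(f)\cup\{i,j\}}\ \prod_{k\in c'(f)}(x_k-x_l)\Big)\Big(\prod_{l\in c(f)\setminus\{i,j\}}\ \prod_{k\notin c'(f)}(x_k-x_l)\Big)\]
is an $S$-linear combination of decorations. It vanishes unless $c'$ agrees with $c$ on all colors but $i,j$, that is, unless $c'$ is some $c_I$. On the class it is a unit of $\cA_m(S_\alpha)$. Indeed, it is a product of factors that depend on at most one Kempe move each, and whose values are units of $S_\alpha$ congruent modulo $\alpha$. The same applies to $\prod_{k\in I}\eta_k$. Moreover, the sum of the variables on a facet of $\Sigma_k$ restricts to a constant plus $\pm\epsilon_k$.

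Thus every element of $\cA_m(S_\alpha)$, extended by zero, is an $S_\alpha$-linear combination of decorations. Since the evaluation takes values in $R$, (R2) gives
\[\alpha^{-m}\sum_I(-1)^{|I|}g(I)\,w(F,c_I)\in S_\alpha\qquad\text{for all }g\in\cA_m(S_\alpha).\]
Taking $g=\prod_{k\notin J}(\alpha-\epsilon_k)$, we obtain $\sum_{I\subset J}(-1)^{|I|}w(F,c_I)\in\alpha^{|J|}S_\alpha$. The case $J=\emptyset$, for all $\alpha$, shows that $w(F,c)\in S\cap\widehat U=U$. The general case now gives the claim.

Let $\sigma$ be an $\ell$-simplex, and fix $i\ne j$ and $r\ge0$. Choose a colored family $G$ of concentric spheres whose innermost region has label $\lambda^-(\sigma)$. We may arrange that it includes $r$ spheres of color $\{j\}$ across which the label increases inwards. Let $G'$ be the connected sum of $G$ and $T_\sigma$ along the innermost region of $G$ and the region $\lambda^-$ of $T_\sigma$. Then
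\begin{equation}\label{eq:test}
t_\ell(\sigma)=w(G')/w(G).
\end{equation}
The boundary of a union of some but not all regions of $T_\sigma$ is a sphere, so the claim applies to $G$ and $G'$. Thus $t_\ell$ is $U$-valued and equivariant.

The Kempe move on each of the $r$ chosen spheres applies $\tau$ to $\sigma$. If the reflection $\tau^ns$ that fixes $\lambda^-$ moves $\sigma$, it is realized by the Kempe move inside $T_\sigma$. As a function of these moves, the right side of (\ref{eq:test}) lies in $\cA_r(S)$ or $\cA_{r+1}(S)$. This gives (\ref{eq:reg}) with $\tau^ns$ in place of $s$, which is equivalent.
\end{proof}

\begin{theorem}\label{thm:class}
For every $N\ge2$ and every commutative ring $\kk$, the deformations of the Robert-Wagner evaluation are exactly the evaluations $\ev{\cdot}_u$ for Euler weights $u$. Two weights give the same deformation if and only if their characters have the same cochains $t_1,\dots,t_4$.
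\end{theorem}

\begin{proof}
Each $\ev{\cdot}_u$ is a deformation by Theorem~\ref{thm:suff}. Conversely, let $w$ be the character of a deformation. Its cochains $t_\ell$ lie in $\cU^\ell$ by Lemma~\ref{lem:treg}, and this remains true after dividing $w$ by any $w_u$. Since Euler weights form a group, it suffices to make all $t_\ell$ trivial by such divisions and then apply Proposition~\ref{prop:moves}(3).

By Proposition~\ref{prop:moves}(1) and Theorem~\ref{thm:acyclic}, $b=\delta a$ for some $a\in\cU^1$. Then $t_1/a^2$ is a cocycle, so $t_1=a^2\,\delta m$ with $m\in\cU^0$. Put $u_0=m$ and $u_1(01)=a(01)m(1)$, and let the other components of $u$ be $1$. An open ball has Euler characteristic $-1$, so
\[w_u(T_{01})=a(01)^2\,\frac{m(1)}{m(0)}=t_1(01),\qquad
w_u(T_{012})=a(01)a(12)a(02)\,\frac{m(2)}{m(0)}=b(012)\,t_1(02).\]
The last product is $t_2(012)$. Dividing by $w_u$, we may assume that $t_1=t_2=1$.

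For a $3$-simplex $\sigma$, the foam $T_\sigma$ has one vertex of each sign. Dividing by the character of the weight whose only nontrivial component is $u_3^+=t_3$, we may also assume that $t_3=1$. Now $t_4$ is a cocycle, so $t_4=\delta g$ with $g\in\cU^3$. The weight with $u_3^\pm=g^{\pm1}$ and trivial other components has character $F\mapsto g(\vx(F))$. Dividing by it makes $t_4$ trivial and leaves $t_1,t_2,t_3$ unchanged.

The last assertion follows from (\ref{eq:test}), the uniqueness in Proposition~\ref{prop:w}, and Proposition~\ref{prop:moves}(3).
\end{proof}

\section{Formal group evaluation}\label{sec:formal}

\subsection{Euler integrals}

Fix a colored closed foam. For an integer-valued function $f$ on its strata, write $\int f=\sum_\kappa f(\kappa)\chi(\kappa)$. We regard $\lambda^\pm$ as the functions $\kappa\mapsto\lambda^\pm(c(\kappa))$, and define integers
\begin{equation}\label{eq:nij}
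n_{ij}(F,c)=\int\lambda_i^-(\lambda_j^+-1).
\end{equation}

\begin{lemma}\label{lem:euler}
We have $\int\lambda_i^+=\chi(F_i(c))/2$ and $n_{ii}=0$. For $i\ne j$ we have $n_{ij}+n_{ji}=\chi(F_{ij}(c))/2$.
\end{lemma}

\begin{proof}
Let $\phi$ be a monotone integer-valued function on the finite set of labels. For each $a$, the set $\{\phi(\lambda^+)\ge a\}$ is a compact $3$-manifold with interior $\{\phi(\lambda^-)\ge a\}$. These two sets have opposite Euler characteristics. Hence $\int\phi(\lambda^+)=-\int\phi(\lambda^-)$. Every function on the labels is a difference of monotone ones, so this identity holds for all $\phi$.

The indicator function of $F_i=F_i(c)$ is $\lambda_i^+-\lambda_i^-$. Taking $\phi=\xi_i$ and $\phi=\xi_i\xi_j$ gives
\[\chi(F_i)=2\int\lambda_i^+=-2\int\lambda_i^-,\qquad
\chi(F_i\cap F_j)=-\int(\lambda_i^-\lambda_j^++\lambda_j^-\lambda_i^+).\]
Thus $2(n_{ij}+n_{ji})=\chi(F_i)+\chi(F_j)-2\chi(F_i\cap F_j)$. The right side is $0$ for $i=j$, and is $\chi(F_{ij})$ otherwise~\cite[Lemma 2.7]{RW}.
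\end{proof}

For example, the factor (\ref{eq:KK}) is $w_u$ for the weight $u=\prod_i\big(\prod_{j\ne i}p_{ij}\big)^{\lambda_i^+}$, used in every codimension. This is an Euler weight by Lemma~\ref{lem:taut}, applied to $f(y)=\prod_jp(y,x_j)/p(y,y)$.

\subsection{The evaluation and theta-foams}

Let $B_1$ be a round ball, and let $B_2\supset\dots\supset B_k$ be its parts above $k-1$ horizontal planes. For positive integers with $a_1+\dots+a_k\le N$, let $\Theta$ be the union of the spheres $\partial B_r$. The $r$-th sphere contributes thickness $a_r$ and has positive normal pointing inwards. Place a dot $P_r$ on the bottom disk of $\partial B_r$. Colorings of $\Theta$ correspond to decompositions $\{1,\dots,N\}=A_1\sqcup\dots\sqcup A_{k+1}$ with $|A_r|=a_r$ for $r\le k$.

\begin{theorem}\label{thm:fgl}
Let $p\in\kk[[x,y]]$ have constant term $1$, and put $x[-1]y=(x-y)/p(x,y)$. Then
\[\ev{F}_p=\sum_c(-1)^{s(F,c)+\sum_{i<j}n_{ji}(F,c)}\frac{P(F,c)}{\prod_{i\ne j}(x_i[-1]x_j)^{n_{ij}(F,c)}}\]
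is a deformation. Up to a sign that depends only on $N$ and the $a_r$,
\begin{equation}\label{eq:theta}
\ev{\Theta}_p=\pm\sum_{A_1,\dots,A_{k+1}}\frac{\prod_rP_r(x_{A_r})}{\prod_{r<r'}\prod_{i\in A_r,\,j\in A_{r'}}(x_i[-1]x_j)}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:euler}, the term of $c$ equals $\rw{F,c}\prod_{i,j}p(x_i,x_j)^{n_{ij}}$. So $\ev{\cdot}_p=\ev{\cdot}_u$ for $u=\prod_{i,j}p(x_i,x_j)^{\lambda_i^-(\lambda_j^+-1)}$, which is an Euler weight by Lemma~\ref{lem:taut}.

For $\Theta$, put $B_{k+1}=\emptyset$ and let $i\in A_r$, $j\in A_{r'}$. Then $\lambda_i^-$ is the indicator function of the interior $B_r^\circ$, and $\lambda_j^+$ is that of $B_{r'}$. Hence $n_{ij}=-\chi(B_r^\circ\setminus B_{r'})$, which is $1$ if $r<r'$ and $0$ otherwise. The colorings form a single $S_N$-orbit, so by equivariance all terms of (\ref{eq:theta}) have the same sign.
\end{proof}

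When $x[-1]y$ is the formal difference of a complex oriented cohomology theory, the sum in (\ref{eq:theta}) is the pushforward formula for a partial flag bundle~\cite{BE,NN}. Take $k=N$ and put $\mu_r+N-r$ linear dots on the $r$-th disk, for a partition $\mu$. The universal formal group law then gives the universal Schur function of Nakagawa and Naruse~\cite{NN}. The multiplicative law, with $p=1-\beta y$, gives the Grothendieck polynomial
\[\ev{\Theta}_p=\pm\frac{\det\big(x_i^{\mu_j+N-j}(1-\beta x_i)^{j-1}\big)}{\prod_{i<j}(x_i-x_j)}.\]

\subsection{Multiplicative deformations}

Call a deformation \emph{multiplicative} if $\ev{F\sqcup F'}=\ev{F}\ev{F'}$ whenever $F'$ lies in a ball disjoint from $F$. The ball may lie in any region of the complement of $F$.

\begin{cor}\label{cor:split}
Let $\kk$ be an integral domain.
\begin{enumerate}
\item A multiplicative deformation with the theta-foam values \textup{(\ref{eq:theta})} exists if and only if $p(x,y)=p(y,x)$.
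\item For $N=2$, every multiplicative deformation is given by the Khovanov-Kitchloo factor \textup{(\ref{eq:KK})} for some $p$, multiplied by $z^{\chi(F_1(c)\cap F_2(c))}$ for some $z\in U\cap R$.
\end{enumerate}
\end{cor}

\begin{proof}
By (\ref{eq:test}), the cochains $t_\ell$ of a multiplicative deformation are invariant under translations by $\Z^N$. By the relation $b^2=\delta t_1$, the values of $t_2$ on $(0,e_1,e_1+e_2)$ and $(0,e_2,e_1+e_2)$ have the same square. They are equal, since $U$ has no element of order two. According to (\ref{eq:theta}), their quotient should be $p_{12}/p_{21}$, which forces $p$ to be symmetric. For symmetric $p$, the character of $\ev{\cdot}_p$ is $\prod_{i<j}p_{ij}^{\chi(F_{ij}(c))/2}$, which is multiplicative. This proves (1).

For (2), define $p$ and $z$ by $p_{12}=t_1(0,e_1)$ and $z\,p_{12}p_{21}=t_2(0,e_1,e_1+e_2)$. We have just seen that $z$ is symmetric. The character in the statement has the required $t_2$, and the required $t_1$ on spheres of thickness one. The relation $b^2=\delta t_1$ takes care of spheres of thickness two. As $\Delta$ is two-dimensional, Proposition~\ref{prop:moves}(3) completes the proof.
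\end{proof}

\section{Link homology of a deformation}\label{sec:link}

Let $D$ be an oriented link diagram, with all strands of thickness one as in~\cite[Section 5]{KK}. Each crossing has two resolutions: the oriented smoothing, and a web with an edge of thickness two, which we call thick. A singular saddle foam goes from one to the other, in a direction determined by the sign of the crossing. Applying the state spaces of a deformation to the cube of resolutions, with the usual signs and shifts, gives a complex $C(D)$. The undeformed evaluation gives the equivariant Khovanov-Rozansky complex $C_{RW}(D)$, whose homotopy type is invariant under the Reidemeister moves~\cite{QR,RW,ETW}.

\begin{theorem}\label{thm:link}
For every $N\geq 2$, every commutative ring $\kk$ and every deformation, there is an isomorphism of complexes of free $R$-modules
\[C(D)\ \cong\ R\otimes C_{RW}(D).\]
In particular, two diagrams of the same link have chain homotopy equivalent complexes.
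\end{theorem}

\begin{proof}
By Theorems~\ref{thm:class} and~\ref{thm:suff}, $C(D)$ is built from the modules $M(\Gamma)$ and the maps $Z_u(F)$, for some Euler weight $u$. Let $F$ be a singular saddle at a crossing $\nu$. It is a product outside a cylinder around $\nu$, and that part contributes $1$ to $w_u$. Inside the cylinder there are three regions and one seam, and the label of each stratum is a face of the label $\sigma$ of the seam. Therefore $w_u(F,c)=g_\nu(\sigma)$, where $g_\nu\in\cU^2$ does not depend on how the other crossings are resolved.

The seam ends at the two vertices of the thick edge. Fix one of them. For a resolution $\Gamma$ that is thick at $\nu$, let $\sigma_\nu(c)$ be the label of this vertex, and put
\[G_\nu=\sum_cg_\nu(\sigma_\nu(c))\,Z(\Gamma\times[0,1],c).\]
Proposition~\ref{prop:int}, applied to $g_\nu^{\pm1}$, shows that $G_\nu$ is an automorphism of $M(\Gamma)$. These automorphisms commute with each other and with the edge maps at the other crossings. If $F$ creates the thick edge, then $Z_u(F)=G_\nu Z(F)$; put $\varepsilon_\nu=1$. If $F$ removes it, then $Z_u(F)=Z(F)G_\nu$; put $\varepsilon_\nu=-1$.

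Let $\Phi_\Gamma$ be the product of the $G_\nu^{\varepsilon_\nu}$ over the crossings at which $\Gamma$ is thick. For each edge $F:\Gamma\to\Gamma'$ of the cube we then have $\Phi_{\Gamma'}Z(F)=Z_u(F)\Phi_\Gamma$. So the $\Phi_\Gamma$ form an isomorphism of cubes.
\end{proof}

\begin{remark}
Suppose that $\kk$ is graded, $\deg x_i=2$, and each $\ev{F}$ is homogeneous of degree $2d(F)$. Then the $t_\ell$ have degree $0$. Taking degree $0$ components in the proof of Theorem~\ref{thm:acyclic} produces a weight $u$ of degree $0$. The isomorphisms above are then graded, and the graded rank of $\ev{\Gamma}$ is the MOY invariant.
\end{remark}

For the deformation of~\cite{KK} the ground ring can be made much smaller. Let $\rho_n$ be its value on the sphere of thickness one with $n$ linear dots, and $\rho$ its value on the sphere of thickness $N$. Let $R_0\subset R$ be generated by the elementary symmetric polynomials, $\rho_0,\dots,\rho_{N-1}$ and $\rho^{\pm1}$. For $N=2$ this is the ground ring of~\cite[Theorem 5.1]{KK}.

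\begin{cor}\label{cor:KK}
For every $N\geq 2$, the Khovanov-Kitchloo evaluation takes values in $R_0$. Its state spaces over $R_0$ are free of rank $n(\Gamma)$, and its complex of a link diagram $D$ is isomorphic to $R_0\otimes C_{RW}(D)$.
\end{cor}

\begin{proof}
Write $-\prod_{j\ne i}p_{ij}=\phi(x_i)$, where $\phi(y)=\sum_{k<N}\phi_ky^k$ and $\phi_k\in R$. By Lemma~\ref{lem:euler}, the evaluation, including its sign, is given by (\ref{eq:wu}) with $u=\prod_i\phi(x_i)^{\lambda_i^+}$. In terms of complete symmetric polynomials,
\[\rho_n=\pm\sum_k\phi_k\,h_{n+k-N+1},\qquad\rho=\pm\prod_i\phi(x_i).\]
The first system is triangular with diagonal entries $\pm1$, so $\phi_k\in R_0$. The second equation shows that $\phi$ has invertible norm, and so is invertible, in $R_0[y]/\prod_i(y-x_i)$.

The label of a region is a signed sum of the vectors $e_{c(f)}$ over the facets $f$ crossed by a path from the unbounded region. Hence $w_u(F,c)^{\pm1}$ is a product of dots $\prod_{i\in c(f)}\phi(x_i)^{\pm1}$ with coefficients in $R_0$. In other words, the deformation twists each foam by an invertible decoration. It follows that the values lie in $R_0$, and that the vectors $Z_u(X)$ and $Z(X)$ span the same $R_0$-module $R_0\otimes\rw{\Gamma}$. The same holds for the covectors. Finally, the operators $G_\nu^{\pm1}$ are given by such decorations, so the proof of Theorem~\ref{thm:link} applies over $R_0$.
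\end{proof}

\end{document}
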